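\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\asc}{\mathrm{asc}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}

\title{Ballot Permutations, Odd Cycles, and a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b(n,d)$ count the ballot permutations of size $n$ with $d$ descents, and let $p(n,d)$ count the odd order permutations of size $n$ on which Spiro's statistic $M$ equals $d$. Spiro conjectured that $b(n,d)=p(n,d)$ and proved this for $d\le 3$ and $d=\lfloor (n-1)/2\rfloor$. The conjecture was settled by Wang and Zhao, and bijectively by Lin, Wang, and Zhao.

We give a short proof for all $n$ and $d$. Both sides are coefficients of $\det(I+DU)/\det(I-DU)$, where $D$ is a symmetric matrix listing Dyck words and $U$ records ascents. The argument applies to every tournament. We also give a short description of an explicit bijection, and we recover Spiro's formulas for $b(n,d)$.
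\end{abstract}

\maketitle

\section{Introduction}

In this paper a word is a finite sequence $w=w_1\cdots w_\ell$ of distinct elements of $[n]=\{1,\ldots,n\}$. We write $\asc(w)$ for its number of ascents $w_i<w_{i+1}$ and $\des(w)$ for its number of descents $w_i>w_{i+1}$, and we call $\asc(w)-\des(w)$ its height. A word is ballot if none of its prefixes has negative height. For example, $34512$ is ballot and $35421$ is not. Let $B(n,d)$ be the set of ballot permutations of $[n]$ having $d$ descents, and put $b(n,d)=|B(n,d)|$.

For a cycle $\bar c=(c_1,\ldots,c_\ell)$, let $\asc'(\bar c)$ and $\des'(\bar c)$ count the $i$ with $c_i<c_{i+1}$ and with $c_i>c_{i+1}$, respectively, where $c_{\ell+1}=c_1$. Put $M(\bar c)=\min(\asc'(\bar c),\des'(\bar c))$, and let $M(\pi)$ be the sum of $M(\bar c)$ over the cycles of a permutation $\pi$. For example, $\pi=(1,2,5)(3)(4,7,6)$ has $M(\pi)=1+0+1=2$. An odd order permutation (OOP) is one whose cycles all have odd length. Let $P(n,d)$ be the set of OOP's of $[n]$ with $M(\pi)=d$, and put $p(n,d)=|P(n,d)|$.

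Bernardi, Duplantier, and Nadeau \cite{BDN} showed that there are as many ballot permutations of $[n]$ as there are OOP's. Spiro \cite{Spiro} conjectured the following refinement and proved it for $d\le3$ and for $d=\lfloor(n-1)/2\rfloor$.

\begin{thm}\label{T-Main}\cite{WZhao}
We have $b(n,d)=p(n,d)$ for all $n$ and $d$.
\end{thm}

The first proof is due to Wang and Zhao \cite{WZhao}. They find a functional equation for the generating function of $b(n,d)$, solve it by taking logarithms and separating terms by degree, and then use the closed form of the Eulerian generating function to match the solution with the generating function of $p(n,d)$. A second proof, by Lin, Wang, and Zhao \cite{LWZ}, contracts certain factors of a permutation to boxes and then builds a recursive bijection on the resulting objects through a case analysis.

Our proof, which is all of Section~\ref{S-Main}, consists of one lemma on lattice paths and one line of matrix algebra. It needs no Eulerian numbers, no induction, and no formula for either side. The lemma is a form of the cycle lemma \cite{DM}, and the decomposition it describes is the one underlying \cite{LWZ}; the case of a single piece goes back to Bidkhori and Sullivant \cite{BS}. Writing a generating function for walks as a ratio of determinants, in variables that square to zero, is a known technique, which we take from Irving and Omar \cite{IO}. They use it to reprove results of Grinberg and Stanley \cite{GS}, who related Hamiltonian paths in tournaments to odd cycles. Our observation is that the diagonal matrix of vertex variables in that technique can be replaced by a matrix of Dyck words, and that Theorem~\ref{T-Main} then follows because this matrix is symmetric.

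Spiro's theorems also include explicit bijections for $d=1$ and for $n=2d+1$, as well as formulas for $b(n,d)$. The remaining sections supply these. The bijection follows the recursive scheme of \cite{LWZ}, with a single move in place of their case analysis.

\begin{thm}\label{T-Bij}\cite{LWZ}
For all $n$ and $d$, there is an explicit bijection from $B(n,d)$ to $P(n,d)$.
\end{thm}

Let the Eulerian number $E(n,d)$ count the permutations of $[n]$ having $d$ descents. The Eulerian-Catalan numbers are $EC(0)=1$ and $EC(n)=2E(2n,n-1)$ for $n\ge1$.

\begin{cor}\label{C-Small}\cite{Spiro}
For $n\ge1$, $n\ge2$, and $n\ge4$, respectively,
\begin{align*}
b(n,1)&=2E(n-1,1),\\
b(n,2)&=3E(n-1,2)-2\binom n3+\binom n2-1,\\
b(n,3)&=4E(n-1,3)-\left(\binom n3-\binom n2+4\right)2^{n-2}-22\binom n5+16\binom n4-4\binom n3+2n.
\end{align*}
\end{cor}

\begin{cor}\label{C-Large}
For $n\ge0$, $n\ge1$, and $n\ge2$, respectively,
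\begin{align*}
b(2n+1,n)&=EC(n),\\
b(2n,n-1)&=\frac12\sum_{i+j=n-1}\binom{2n}{2i+1}EC(i)EC(j),\\
b(2n+1,n-1)&=2E(2n,n-2)+\frac16\sum_{i+j+k=n-1}\binom{2n+1}{2i+1,\,2j+1,\,2k+1}EC(i)EC(j)EC(k).
\end{align*}
\end{cor}

The first two formulas of Corollary~\ref{C-Large} are proved in \cite{Spiro}, where the third is proved for $p(2n+1,n-1)$.

We end with some notation. The reversal of a word $w$ is $w^r$, and $(w)$ is the cycle obtained by joining the end of $w$ to its beginning. A cycle is mostly increasing if $\asc'>\des'$, and mostly decreasing if $\asc'<\des'$. Every cycle of odd length at least $3$ is of one of these two types, and reversal exchanges the types while preserving $M$.

\section{Proof of Theorem~\ref{T-Main}}\label{S-Main}

A \emph{Dyck word} is a nonempty ballot word of height $0$; a single letter is an example. Every suffix of a Dyck word has height at most $0$, so its reversal is a Dyck word with the same number of descents.

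A \emph{chain} is a sequence $(v_1,\ldots,v_k)$ of Dyck words, called its \emph{pieces}, such that no two share a letter and the last letter of $v_i$ is smaller than the first letter of $v_{i+1}$ for all $i<k$. A nonempty chain is \emph{closed} if, in addition, the last letter of $v_k$ is smaller than the first letter of $v_1$. For example, $(3,472,561)$ is a closed chain. Note that all descents of the word $v_1\cdots v_k$ lie inside the pieces, as do all cyclic descents of the cycle $(v_1\cdots v_k)$ when the chain is closed.

\begin{lem}\label{L-Cut}
Concatenation is a bijection from chains to ballot words. It also gives a bijection from closed chains, taken up to rotation of their pieces, to mostly increasing cycles, and here $\asc'-\des'$ is the number of pieces.
\end{lem}

\begin{proof}
Draw a word as a path that starts at height $0$, rises by $1$ at each ascent, and falls by $1$ at each descent. For a cycle, draw the path of its periodic extension in both directions. Call a position a \emph{cut} if the path is strictly higher at every later position.

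Suppose the word or cycle comes from a chain or closed chain with $k$ pieces. On each piece the path begins and ends at its lowest height, and it rises by $1$ between pieces. Thus the word is ballot, the cycle has $\asc'-\des'=k$, and in both cases the cuts are exactly the ends of the pieces. In particular, both maps are injective.

Conversely, the cuts of a ballot word of height $h$ are the last visits to $0,1,\ldots,h$. The path of a mostly increasing cycle runs from $-\infty$ to $+\infty$, so its cuts are the last visits to all the integers, and they repeat with the cycle. After a cut at height $s-1$, the path steps up to $s$ and never again goes below $s$. Hence the letters after this cut, up to and including the next cut, form a Dyck word that is entered by an ascent. In a ballot word, the letters up to the first cut also form a Dyck word. Cutting therefore produces the required chain or closed chain.
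\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
We work in the ring $\mathbb Q[t,x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$, in which all the series below are finite sums. For a word or cycle $w$, let $x_w$ be the product of the $x_i$ over its letters. Put
\[
\mathcal B=\sum_{w}t^{\des(w)}x_w,\qquad \mathcal C=\sum_{\bar c}t^{M(\bar c)}x_{\bar c},
\]
where $w$ runs over all ballot words, including the empty one, and $\bar c$ runs over all cycles of odd length with letters in $[n]$. Since $x_{\bar c}^2=0$, we have $\exp\mathcal C=\prod_{\bar c}(1+t^{M(\bar c)}x_{\bar c})$. The coefficients of $t^dx_1\cdots x_n$ in $\mathcal B$ and in $\exp\mathcal C$ are thus $b(n,d)$ and $p(n,d)$, and it suffices to show that $\mathcal B=\exp\mathcal C$.

Define $n\times n$ matrices $D$ and $U$ as follows. Let $D_{ij}$ be the sum of $t^{\des(v)}x_v$ over the Dyck words $v$ that begin with $i$ and end with $j$. Let $U_{ij}$ be $1$, $\frac12$, or $0$ according as $i<j$, $i=j$, or $i>j$. If $\one$ is the all-ones column vector, then
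\[
D^\T=D,\qquad U+U^\T=\one\one^\T,
\]
where the first identity comes from reversing Dyck words.

Terms with a repeated letter vanish, so $\one^\T(DU)^{k-1}D\one$ enumerates the chains with $k$ pieces. By Lemma~\ref{L-Cut},
\begin{equation}\label{E-B}
\mathcal B=1+\one^\T(I-DU)^{-1}D\one.
\end{equation}
In the same way $\tr((DU)^k)$ enumerates the closed chains with $k$ pieces, except that for $k=1$ the diagonal of $U$ adds the terms $x_i/2$. By Lemma~\ref{L-Cut}, these chains give each cycle with $\asc'-\des'=k$ exactly $k$ times, with weight $t^{M(\bar c)}x_{\bar c}$. Such a cycle has odd length if and only if $k$ is odd. Doubling accounts for the mostly decreasing cycles and gives each fixed point the weight $x_i$, so
\begin{equation}\label{E-C}
\mathcal C=2\sum_{k\text{ odd}}\frac{\tr((DU)^k)}{k}=\tr\log(I+DU)-\tr\log(I-DU).
\end{equation}

We now use the standard identities $\det(I+XY)=\det(I+YX)$, valid for rectangular $X$ and $Y$, and $\det(I+N)=\exp\tr\log(I+N)$, valid when $N$ has nilpotent entries \cite[Section 1.1.10]{GJ}. The first turns \eqref{E-B} into $\det(I+(I-DU)^{-1}D\one\one^\T)$. Since $D$ is symmetric, it also gives $\det(I+DU^\T)=\det(I+UD)=\det(I+DU)$. Together with \eqref{E-C}, we obtain
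\[
\mathcal B=\frac{\det(I-DU+D\one\one^\T)}{\det(I-DU)}=\frac{\det(I+DU^\T)}{\det(I-DU)}=\frac{\det(I+DU)}{\det(I-DU)}=\exp\mathcal C.\qedhere
\]
\end{proof}

The same proof gives two stronger statements. First, it never uses that $<$ is transitive, so Theorem~\ref{T-Main} remains true when ascents and descents are the forward and backward arcs of any tournament on $[n]$. The case $d=0$ is then the formula of Grinberg and Stanley \cite{GS} for the number of Hamiltonian paths.

Second, the weight of a Dyck word may be multiplied by any factor that is invariant under reversal. A peak (a letter larger than both of its neighbors) always lies in the same piece as those neighbors, because descents lie inside pieces and no piece starts with a descent. We may therefore mark each peak, along with its unordered pair of neighbors, by a new variable. This gives the refined equidistribution of \cite[Theorem 1.3]{LWZ}, which contains the conjecture of Wang and Zhang \cite{WZhang} first proved in \cite{ZSZ}.

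\section{Proof of Theorem~\ref{T-Bij}}

Lemma~\ref{L-Cut} assigns pieces to ballot words and to mostly increasing cycles. We give a mostly decreasing cycle the pieces of its reversal, we regard a fixed point as a one-letter piece, and we identify each piece with its reversal. Then $\des$ on ballot words and $M$ on OOP's both equal the total number of descents in the pieces.

\begin{proof}[Proof of Theorem~\ref{T-Bij}]
It is enough to fix a set $S$ of pieces, no two sharing a letter, and to match the ballot words whose set of pieces is $S$ with the OOP's whose set of pieces is $S$. We do so recursively, the case $S=\emptyset$ being trivial. Let $m$ be the smallest letter found at either end of a piece of $S$. No piece can be entered at $m$ by an ascent from the end of a piece.

If $m$ is a piece by itself, then it is the first letter of each of our words and a fixed point of each of our OOP's. We delete it and recurse.

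Otherwise, consider pairs $(\alpha,\beta)$ of possibly empty chains that together use each piece of $S$ once. Call such a pair \emph{good} if the word $\alpha^r\beta$ begins with $m$; that is, if $\alpha$ ends with $m$, or $\alpha$ is empty and $\beta$ begins with $m$. Call it odd or even according to the number of pieces of $\alpha$. The minimality of $m$ has two consequences.
\begin{itemize}
\item[(i)] The map $(\alpha,\beta)\mapsto\alpha\beta$ is a bijection from good pairs to ballot words with pieces $S$.
\item[(ii)] Every chain ending with $m$ is closed, and every closed chain containing $m$ has a unique rotation ending with $m$. Thus an odd good pair amounts to a mostly increasing odd cycle $(\alpha)$ through $m$, together with a ballot word $\beta$ on the remaining pieces.
\end{itemize}

We define the following move on good pairs. \emph{Take whichever of $\alpha,\beta$ has the smaller first letter, remove its first piece, and put the reversal of this piece in front of the other chain.} Here an empty chain has first letter $\infty$. The moved piece now ends with the smaller of the two letters compared, so we again have two chains. It now begins with a letter smaller than the first letter of what remains of its old chain, so a second move undoes the first. The move does not change $\alpha^r\beta$, and it changes the number of pieces of $\alpha$ by one. It is therefore a bijection between even and odd good pairs.

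Now write a ballot word as $\alpha\beta$, as in (i). If the pair is odd, output the cycle $(\alpha)$ and recurse on $\beta$. If it is even, apply the move to get $(\alpha',\beta')$, output the reversal of $(\alpha')$, and recurse on $\beta'$. By (ii) and induction, the first case gives each OOP whose cycle through $m$ is mostly increasing exactly once, and the second gives each OOP whose cycle through $m$ is mostly decreasing exactly once.
\end{proof}

For example, the word $34512$ has $m=1$, $\alpha=(3,451)$, and $\beta=(2)$. The move gives $\alpha'=(2,3,451)$, so the image is $(1,5,4,3,2)$.

\section{Formulas for small $d$}

Let $\ell$ be odd and $1\le d\le(\ell-1)/2$. Opening a cycle at its largest letter and deleting that letter is a bijection from the cycles on $[\ell]$ with $\des'=d$ to the permutations of $[\ell-1]$ with $d-1$ descents. Counting reversals as well, we find as in \cite{Spiro} that
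\begin{equation}\label{E-Cyc}
\text{exactly $2E(\ell-1,d-1)$ cycles on $[\ell]$ have $M=d$.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C-Small}]
Put $y=e^z$. By Theorem~\ref{T-Main}, \eqref{E-Cyc}, and the exponential formula,
\[
\sum_{n,d}b(n,d)t^d\frac{z^n}{n!}=y\exp\Big(\sum_{d\ge1}C_dt^d\Big),\qquad\text{where}\quad C_d=2\sum_{\substack{\ell\ge 2d+1\\ \ell\text{ odd}}}E(\ell-1,d-1)\frac{z^\ell}{\ell!}.
\]
The classical formula \cite[Section 6.2]{GKP}
\begin{equation}\label{E-Eul}
E(\ell-1,d)=\sum_{j=0}^d(-1)^j\binom{\ell}{j}(d+1-j)^{\ell-1}
\end{equation}
lets us sum each $C_d$ over all odd $\ell$. After removing the unwanted terms $\ell<2d+1$, we get
\begin{align*}
C_1&=y-y^{-1}-2z,\\
C_2&=\tfrac12(y^2-y^{-2})-z(y+y^{-1})-\tfrac13z^3,\\
C_3&=\tfrac13(y^3-y^{-3})-z(y^2+y^{-2})+\tfrac12z^2(y-y^{-1})-\tfrac{11}{60}z^5.
\end{align*}
The coefficients of $t$, $t^2$, and $t^3$ are therefore
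\begin{align*}
yC_1&=y^2-2zy-1,\\
y\left(C_2+\tfrac12C_1^2\right)&=y^3-3zy^2+\left(-1+2z^2-\tfrac13z^3\right)y+z,\\
y\left(C_3+C_1C_2+\tfrac16C_1^3\right)&=y^4-4zy^3+\left(-1+\tfrac92z^2-\tfrac13z^3\right)y^2\\
&\qquad+\left(2z-\tfrac43z^3+\tfrac23z^4-\tfrac{11}{60}z^5\right)y-\tfrac12z^2+\tfrac13z^3.
\end{align*}
The coefficient of $z^n/n!$ in $z^jy^a$ is $j!\binom nja^{n-j}$. In the stated ranges of $n$ this gives
\begin{align*}
b(n,1)&=2^n-2n,\\
b(n,2)&=3^n-3n2^{n-1}-1+4\tbinom n2-2\tbinom n3,\\
b(n,3)&=4^n-4n3^{n-1}+\left(-4+9\tbinom n2-\tbinom n3\right)2^{n-2}+2n-8\tbinom n3+16\tbinom n4-22\tbinom n5,
\end{align*}
and these are the claimed formulas by \eqref{E-Eul} with $\ell=n$.
\end{proof}

\section{Formulas for large $d$}

\begin{proof}[Proof of Corollary~\ref{C-Large}]
By Theorem~\ref{T-Main} we may count OOP's. Define the excess of an odd cycle to be its length minus twice its value of $M$. This is a positive odd integer, and the excesses of the cycles of any $\pi\in P(N,d)$ add up to $N-2d$. By \eqref{E-Cyc}, a set of $2i+1$ letters carries $EC(i)$ cycles of excess $1$.

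The three formulas correspond to $N-2d=1,2,3$. In the first case $\pi$ is a single cycle of excess $1$. In the second it consists of two such cycles. In the third it is either a single cycle with $M=n-1$, of which there are $2E(2n,n-2)$ by \eqref{E-Cyc}, or it consists of three cycles of excess $1$. Choosing the letters of each cycle in turn, and dividing by the $2!$ or $3!$ orderings of the cycles, gives the result.
\end{proof}

\end{document}
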